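\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}{\mathcal{M}od\,}
\newcommand{\HW}{\mathcal{HW}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\caly}{\mathcal{Y}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

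\begin{document}

\begin{center}
\begin{large}
\textbf{Conformal field theories over the projective line\\ beyond regular chiral vertex operator algebras}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\textbf{Abstract:}
Nagatomo and Tsuchiya proved that the genus zero sheaves of covacua of a regular chiral vertex operator algebra are locally free and factorize, and that its modules are completely reducible. We prove these statements without $C_2$-finiteness, rationality, or finite dimensionality of the zero-mode algebra. Assuming only that modules are $C_1$-finite, we show that they hold if and only if the vacuum representation of the zero-mode algebra is projective among finite dimensional ones, and the modules induced from it and from the simple representations of negative integral weight are simple. Conformal blocks then form vector bundles over all stable curves of genus zero. The result applies to the simple affine algebra $L_k(\g)$ whenever $k+h^\vee\notin\Q_{\leq0}$, whether or not $k$ is admissible.
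\end{small}

\tableofcontents

\section*{Introduction}

This paper concerns the question of which chiral vertex operator algebras give a conformal field theory with factorization over the projective line.

The model case is that of integrable representations of affine Lie algebras \cite{TUY}. Nagatomo and Tsuchiya \cite{NT} extended its genus zero part to every $V$ satisfying their condition III: $V$ is $C_2$-finite, the zero-mode algebra $A_0(V)$ is semisimple, and every module induced from a simple $A_0(V)$-module is simple. They showed that the sheaves of covacua are then coherent and locally free near curves with one node, that they factorize there, and that the category of $V$-modules is semisimple.

Much has been added since. Damiolini, Gibney and Tarasca \cite{DGT} proved factorization in every genus for rational $C_2$-finite algebras. For simple $V$ the last clause of the condition III follows from the other two, by McRae \cite{Mc1} in the self-dual case and by \cite{WY}, \cite{Liu}, \cite{GK} in general. For simple, finitely strongly generated $V$, the $C_2$-finiteness follows from $\dim A_0(V)<\infty$ \cite{DGRZ}. Liu \cite{Liu} obtained genus zero factorization for rational algebras whose simple modules are $C_1$-finite. In all these theorems $A_0(V)$ is finite dimensional. Outside this range there is a sufficient condition for local freeness, the existence of strong identities in all mode transition algebras \cite{DGK2}, and Alekseev and Liu \cite{AL} have obtained vector bundles from affine algebras of admissible level. Some hypothesis is needed, since local freeness fails for the triplet algebras \cite{Z}.

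We give a necessary and sufficient condition. Our standing assumption, the condition F, is that the modules induced from finite dimensional simple $A_0(V)$-modules are $C_1$-finite. Under it we show that the conclusions of \cite{NT} are equivalent to a small part of the condition III, which we call the condition R. It concerns only the vacuum representation of $A_0(V)$ and the representations on which $T(0)$ is a negative integer (Theorem \ref{th:main}). The algebra $A_0(V)$ may be infinite dimensional, there may be infinitely many simple modules, and $V$ need not be self-dual or finitely strongly generated. Factorization, and the local freeness of the sheaf of conformal blocks, are obtained for any number of nodes (Theorem \ref{th:factor}).

The condition R can be checked without classifying modules. For $L_k(\g)$ with $k+h^\vee\notin\Q_{\leq0}$ it follows from the Sugawara formula, although the maximal ideal of the vacuum module is in general unknown. Complete reducibility had been studied at admissible levels \cite{A} and at particular other levels \cite{AKMPP}. To our knowledge the factorization theorem in this whole range is new. We do not settle whether rationality implies $C_2$-finiteness; see \S\,\ref{sub:remark}.

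Several ideas come from earlier work. The sewing construction is that of \cite{TUY} and \cite{NT}, and we use Huang's braided structure on $C_1$-finite modules \cite{H}. The passage from a projective vacuum module to semisimplicity by way of duals appears in \cite{CM} and \cite{Mc1}. The braid argument that produces duals is due to Etingof and Penneys \cite{EP}; see \cite{Mc2} for its extension to non-semisimple categories. The use of a weight one vector to avoid self-duality follows \cite{Liu} and \cite{GK}.

Section \ref{sec:voa} fixes notation, and Section \ref{sec:fin} introduces the condition F and tensor products. Section \ref{sec:dual} shows, from $C_1$-finiteness alone, that every simple module for a simple $V$ pairs nontrivially into $V$. Section \ref{sec:blocks} defines the sheaves of covacua and establishes the properties that do not depend on semisimplicity. Section \ref{sec:reg} states the condition R and the main theorem, which is proved in Sections \ref{sec:ss} and \ref{sec:fac}. The appendix treats affine algebras and shows that no part of the condition R can be omitted.

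\section{Chiral vertex operator algebras and modules}\label{sec:voa}

\subsection{Modules and zero-mode algebras}

Throughout, $V=\bigoplus_{\Delta\geq0}V_\Delta$ is a chiral vertex operator algebra in the sense of \cite{NT}, that is, a vertex operator algebra over $\C$ with $V_0=\C\vac$. We write $V_+=\bigoplus_{\Delta\geq1}V_\Delta$ and
\[
J(v,z)=\sum_n v_{(n)}z^{-n-1},\qquad J_n(v)=v_{(n+\Delta-1)}\quad(v\in V_\Delta).
\]
The Virasoro vector is $T$, and $T(n)=J_n(T)$.

A \textit{weak module} is a module for the underlying vertex algebra. As in \cite{NT}, a \textit{$V$-module} is a finitely generated weak module in which every vector lies in a finite dimensional subspace stable under all $J_n(v)$ with $n\geq0$. These form the category $\Mod(V)$. A $V$-module is the sum of its generalized $T(0)$-eigenspaces, and its weights lie in finitely many sets $\alpha+\Z_{\geq0}$. It therefore has a grading by $\Z_{\geq0}$, called the \textit{level}, which $J_n(v)$ lowers by $n$.

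For a weak module $X$ let $\HW(X)$ be the subspace killed by all $J_n(v)$ with $n>0$. The zero-mode algebra $A_0(V)$, which is Zhu's algebra, acts on it. Let $\Mod(A_0(V))$ be the category of \textit{finite dimensional} $A_0(V)$-modules. The letter $W$ always denotes an object of this category, and $W_0=\C\vac$. The induced $V$-module $M(W)$ contains $W$, is generated by it, and satisfies
\begin{equation}\label{eq:adj}
\Hom_V(M(W),X)=\Hom_{A_0(V)}(W,\HW(X)).
\end{equation}
If $W$ is simple, $T(0)$ acts on it by a scalar, the \textit{weight} of $W$, and $M(W)$ has a unique simple quotient $L(W)$. We have $\HW(L(W))=W$, and every simple $V$-module is of this form \cite{DLM}.

We use two more standard facts about a vector $w$ in a weak module \cite[\S\,4.5, \S\,4.7]{LL}. The submodule generated by $w$ is spanned by the vectors $v_{(n)}w$. If $T(-1)w=0$, there is a homomorphism from $V$ sending $\vac$ to $w$.

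\subsection{Contragredient modules and intertwining operators}

Let $\theta(J_n(v))=(-1)^\Delta J_{-n}(e^{T(1)}v)$ for $v\in V_\Delta$. This is an anti-involution of the Lie algebra of modes. If $M$ has finite dimensional weight spaces, its graded dual $D(M)$ is a weak module by $\langle J_n(v)\varphi,m\rangle=\langle\varphi,\theta(J_n(v))m\rangle$. The same formula defines $D(W)$, and $D(L(W))=L(D(W))$.

An intertwining operator $M\times N\to X$ may involve logarithms. It is \textit{surjective} if its coefficients span $X$. For modules with finite dimensional weight spaces, the spaces of intertwining operators
\begin{equation}\label{eq:sym}
M\times N\to X,\qquad N\times M\to X,\qquad M\times D(X)\to D(N)
\end{equation}
are isomorphic (\cite{FHL}, \cite{HLZ}).

\section{Finiteness condition}\label{sec:fin}

\subsection{Condition F}

Let $C_1(M)$ be the span of the vectors $v_{(-1)}m$ with $v\in V_+$ and $m\in M$. It contains $v_{(-k)}m$ for all $k\geq1$. We put $d(M)=\dim M/C_1(M)$ and call $M$ \textit{$C_1$-finite} if $d(M)<\infty$. A $V$-module is generated from any graded complement of $C_1(M)$ by the operators $v_{(-1)}$, $v\in V_+$, which raise the level. Hence $d(M)\geq1$ if $M\neq0$, and a $C_1$-finite $V$-module has finite dimensional weight spaces.

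\vskip 2ex
\noindent
\textbf{Condition F.} The module $M(W)$ is $C_1$-finite for every simple $W$.
\vskip 2ex

Every $V$-module is generated by a finite dimensional subspace stable under the $J_n(v)$, $n\geq0$. A composition series of this subspace gives a finite filtration of the module by quotients of modules $M(W)$ with $W$ simple. So the condition F says that all $V$-modules are $C_1$-finite. It holds if $V$ is $C_2$-finite \cite[\S\,3.2]{NT}. By the Poincar\'e--Birkhoff--Witt theorem it also holds if $V$ is generated by $V_1$.

\subsection{Tensor products}

The next lemma goes back to Nahm \cite{N} and Miyamoto \cite{Mi}.

\begin{lemma}\label{lem:nahm}
Let $M$ and $N$ be $C_1$-finite $V$-modules. Let $X$ be a weak module which is the sum of generalized $T(0)$-eigenspaces, with weights in finitely many classes modulo $\Z$. If there is a surjective intertwining operator $\caly:M\times N\to X$, then $X$ is a $V$-module and $d(X)\leq d(M)d(N)$.
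\end{lemma}

\begin{proof}
Choose graded complements $M^0$ and $N^0$ of $C_1(M)$ and $C_1(N)$. For $v\in V_+$ we have
\begin{align*}
\caly(v_{(-1)}m,z)n&=\sum_{j\geq0}z^jv_{(-1-j)}\caly(m,z)n+\sum_{j\geq0}z^{-1-j}\caly(m,z)v_{(j)}n,\\
\caly(m,z)v_{(-1)}n&=v_{(-1)}\caly(m,z)n-\sum_{j\geq0}(-1)^jz^{-1-j}\caly(v_{(j)}m,z)n.
\end{align*}
The arguments of $\caly$ on the right have smaller total level than those on the left. By induction, the operators $v_{(-k)}$ ($v\in V_+$, $k\geq1$) generate $X$ from the coefficients of $\caly(M^0,z)N^0$. Thus the weights of $X$ are bounded below and its weight spaces are finite dimensional.

Let $\lambda$ be a functional on $X/C_1(X)$ supported in finitely many weights, and suppose that $\lambda(\caly(M^0,1)N^0)=0$. The same induction gives $\lambda(\caly(m,1)n)=0$ for all $m$ and $n$. Replacing $m$ by $T(-1)^km$, we see that all derivatives of $\lambda(\caly(m,z)n)$ vanish at $z=1$. This function is a finite combination of terms $z^\alpha(\log z)^j$, so it is zero, and $\lambda=0$. The inequality follows, and with it the finite generation of $X$.
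\end{proof}

\begin{theorem}[Huang \cite{H}]\label{th:huang}
The category of $C_1$-finite $V$-modules is a $\C$-linear braided monoidal category with unit $V$. For objects $M,N,X$, the space $\Hom_V(M\boxtimes N,X)$ is naturally the space of intertwining operators $M\times N\to X$.
\end{theorem}

Quotients of $C_1$-finite modules are $C_1$-finite. Applying the universal property to cokernels, we see that $\boxtimes$ preserves surjections and that the canonical operator $M\times N\to M\boxtimes N$ is surjective.

\begin{corollary}\label{cor:growth}
If $V$ is simple and $M_1,\ldots,M_n$ are $C_1$-finite, then
\[
\dim\Hom_V(M_1\boxtimes\cdots\boxtimes M_n,V)\leq d(M_1)\cdots d(M_n).
\]
\end{corollary}

\begin{proof}
Any $k$ linearly independent homomorphisms $M\to V$ give a surjection $M\to V^{\oplus k}$, so $k\leq d(M)$. Now apply Lemma \ref{lem:nahm}.
\end{proof}

\section{Duality}\label{sec:dual}

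In this section $V$ is simple and satisfies the condition F. We put $K=D(V)$, a simple module, and let $\varepsilon\in K$ be the functional of weight $0$ with $\varepsilon(\vac)=1$.

\subsection{A vector of weight one}

Define a symmetric bilinear form and a functional on $V_1$ by $a_{(1)}b=(a,b)\vac$ and $T(1)a=\ell(a)\vac$.

\begin{proposition}\label{prop:h}
There is $h\in V_1$ such that $(h,a)=\ell(a)$ for all $a\in V_1$.
\end{proposition}

\begin{proof}Otherwise there is $j\in V_1$ with $(j,V_1)=0$ and $\ell(j)=1$. Skew symmetry gives $j_{(0)}j=0$, so the modes of $j$ commute. Put $u_n=j_{(-1)}^n\vac$ for $n\geq1$. Since $[T(1),j_{(-1)}]=j_{(0)}+1$, we have $T(1)u_n=nu_{n-1}$, and therefore
\begin{equation}\label{eq:nfact}
\langle T(-1)^n\varepsilon,u_n\rangle=n!.
\end{equation}
We shall contradict this for large $n$.

\vskip 1ex
\noindent
(1) \textit{If $u\in V_m$ and $m<2n$, then $\langle J(u,z)\varepsilon,u_n\rangle=0$.}

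The rational function $\varepsilon(J(u,z)J(j,z_1)\cdots J(j,z_n)\vac)$ is translation invariant and has poles only at $z_i=z$. It is thus a Laurent polynomial in the $z_i-z$, homogeneous of degree $-m-n$. Since $\varepsilon\circ j_{(k)}=0$ for $k\leq1$, it is $O(z_i^{-3})$ as $z_i\to\infty$. So it vanishes unless $m+n\geq3n$. Hence $\varepsilon(J(u,z)u_n)=0$ for $m<2n$. Applying this to the vectors $T(1)^iu$ proves (1).

\vskip 1ex
To a monomial $J_{n_1}(a_1)\cdots J_{n_k}(a_k)\varepsilon$ with $a_i\in V_{\Delta_i}$ and $\Delta_i\geq1$ we assign the \textit{cost} $\sum_i(\Delta_i-1)$.

\vskip 1ex
\noindent
(2) \textit{Every monomial of cost less than $n$ is orthogonal to $u_n$.}

Among the monomials not orthogonal to $u_n$, take one whose cost $c$ and length $k$ are lexicographically minimal. Replacing two adjacent factors by their commutator shortens a monomial and does not increase its cost. So the coefficients of
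\[
F(z_1,\ldots,z_k)=\langle J(a_1,z_1)\cdots J(a_k,z_k)\varepsilon,u_n\rangle\neq0
\]
do not depend on the order of the factors. A mode $J_p(a_i)$ with $p\geq0$ sends $\varepsilon$ to a multiple of $\varepsilon$, so by minimality only negative modes contribute. Hence $F=P\prod_iz_i^{1-\Delta_i}$, where $P$ is a nonzero polynomial of degree $n-k$.

Some Taylor coefficient of $F$ at $(1,\ldots,1)$, of order $(\alpha_1,\ldots,\alpha_k)$ with $\sum\alpha_i\leq n-k$, is therefore nonzero. As the order of the factors is immaterial, this coefficient equals $\langle J(u,1)\varepsilon,u_n\rangle$ for
\[
u=(a_1)_{(-1-\alpha_1)}\cdots(a_k)_{(-1-\alpha_k)}\vac.
\]
The weight of $u$ is $c+k+\sum\alpha_i\leq c+n$. By (1) we get $c\geq n$.

\vskip 1ex
\noindent
(3) \textit{For large $n$, the vector $T(-1)^n\varepsilon$ is a combination of monomials of cost less than $n$.}

Let $K^0$ be a graded complement of $C_1(K)$. It is finite dimensional, so its elements are combinations of monomials of cost at most some $c_0$. Let $F^p$ be the span of the vectors
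\[
(a_1)_{(-k_1)}\cdots(a_r)_{(-k_r)}w,\qquad a_i\in V_+,\quad k_i\geq1,\quad \textstyle\sum k_i\geq p,\quad w\in K.
\]
It suffices to take $w\in K^0$ here. Such a vector of weight $n$ is then a combination of monomials of cost at most $n-p+c_0$.

There is $N$ with $T(-1)^NK\subset C_1(K)$. Since $[T(-1),a_{(-k)}]=ka_{(-k-1)}$, it follows that $T(-1)^NF^p\subset F^{p+1}$. Thus $T(-1)^n\varepsilon\in F^{c_0+1}$ for $n\geq N(c_0+1)$, which proves (3). Statements (2) and (3) contradict \eqref{eq:nfact}.
\end{proof}

\subsection{Pairings into the vacuum module}

For $h\in V_1$ consider Li's operator
\[
\Lambda_h(z)=z^{h_{(0)}}\exp\Big(\sum_{k\geq1}\frac{(-1)^{k+1}}{k}h_{(k)}z^{-k}\Big).
\]
Suppose that $h_{(0)}$ is semisimple on $V$ with integral eigenvalues. By \cite[\S\,2]{Li}, the fields $J(\Lambda_h(z)v,z)$ make any weak module $X$ into a weak module $X^h$, and $(X^h)^{-h}=X$. If $\caly:M\times N\to X$ is an intertwining operator and $h_{(0)}$ is semisimple on $M$, then $\caly(\Lambda_h(z)\,\cdot\,,z)$ is an intertwining operator $M\times N^h\to X^h$. These facts rest on the commutator formula for $h$ and do not involve $T(1)h$. We have
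\[
\Lambda_h(z)T\equiv T+z^{-1}h\pmod{\C z^{-2}\vac},
\]
so $T(-1)$ acts on $X^h$ as $T(-1)+h_{(-1)}$.

\begin{proposition}\label{prop:partner}
For every simple $V$-module $L$ there are a $V$-module $Y$ and a surjection $L\boxtimes Y\to V$.
\end{proposition}

\begin{proof}
Take $h$ as in Proposition \ref{prop:h}. Then $G=T(-1)+h_{(-1)}$ kills $\varepsilon$, since $\langle G\varepsilon,a\rangle=\ell(a)-(h,a)$ for $a\in V_1$.

We first show that $e^{2\pi ih_{(0)}}=1$ on $V$. For $a\in V$ put $f(z)=J(\Lambda_h(z)a,z)\varepsilon$, where $z^{h_{(0)}}=\exp(h_{(0)}\log z)$. The commutator formula for $h_{(-1)}$ gives
\[
\frac{d}{dz}J(\Lambda_h(z)a,z)=[G,J(\Lambda_h(z)a,z)].
\]
So $f'=Gf$. As $G$ raises the weight by one, every weight component of $f$ is a polynomial, and in particular is single valued. Comparing two branches at $z=1$ gives $J(b,1)\varepsilon=0$ for $b=\Lambda_h(1)(e^{2\pi ih_{(0)}}-1)a$.

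This means that $\varepsilon(J(b',1)v)=0$ for all $v\in V$, where $b'=e^{T(1)}(-1)^{T(0)}b$. Replacing $v$ by $T(-1)^kv$ shows that $\varepsilon(J(b',z)v)=0$, and skew symmetry gives $\varepsilon(J(v,z)b')=0$. So $b'$ generates a proper submodule of $V$. Hence $b'=0$, and $e^{2\pi ih_{(0)}}a=a$.

Now $K^h$ is a simple weak module with a nonzero vector killed by $T(-1)$. Therefore $K^h\cong V$ and $K\cong V^{-h}$. The operator $h_{(0)}$ is semisimple on $K$, with eigenvalues in one class modulo $\Z$, because $K$ is generated by the eigenvector $\varepsilon$. Twisting the canonical operator $K\times V\to K$ by $-h$ gives a nonzero intertwining operator $K\times K\to X$, where $X=K^{-h}$. By Lemma \ref{lem:nahm} the simple weak module $X$ is a $V$-module.

By \eqref{eq:sym} we obtain a surjection $K\boxtimes D(X)\to V$. In the same way the action of $V$ on $L$ gives a surjection $L\boxtimes D(L)\to K$. We take $Y=D(L)\boxtimes D(X)$.
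\end{proof}

\section{Conformal blocks}\label{sec:blocks}

In this section only the condition F is assumed.

\subsection{Geometric settings}

Let $\Gamma$ be a finite tree with root $o$, together with a finite set $A$ of \textit{legs}. Each leg is attached to a vertex, and each vertex has at least one leg. Let $I(\nu)$ be the set of legs and children of a vertex $\nu$, and let $X_\nu$ be the space of distinct points $(x_e)_{e\in I(\nu)}$ of $\C$. Take a projective line with affine coordinate $z_\nu$ for every $\nu$, and a parameter $q_\nu$ for every $\nu\neq o$. We work algebraically, in a small affine neighborhood $U$ of a point $b$ of $\prod_\nu X_\nu\times\C^{|\Gamma|-1}$ at which all $q_\nu$ vanish. The equations
\[
z_\mu-x_\nu=q_\nu z_\nu\qquad(\mu\text{ the parent of }\nu)
\]
define a family $\calc\to U$ of nodal curves of genus zero. It has disjoint marked sections $z_o=\infty$ and $z_\nu=x_a$, for the legs $a$ of $\nu$. Every stable pointed curve of genus zero, with all its small deformations, arises in this way after points carrying the module $V$ are added.

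Let $\omega$ be the relative dualizing sheaf, and let $\calc^\circ$ be the complement of the marked sections, which is affine. Put
\[
\g^{out}=\bigoplus_{\Delta\geq0}V_\Delta\otimes H^0(\calc^\circ,\omega^{1-\Delta}).
\]
A section $f$ of $\omega^{1-\Delta}$ is written $f_\nu(z_\nu)(dz_\nu)^{1-\Delta}$ in the coordinate $z_\nu$. Let $M_a$ ($a\in A$) and $M_\infty$ be $V$-modules, with tensor product $M$. The element $v\otimes f$ acts on $\calo_U\otimes M$ by a sum over the marked points. On $M_a$ it acts by $\sum c_kv_{(k)}$, where $f_\nu=\sum c_k(z_\nu-x_a)^k$. On $M_\infty$ it acts by $-\sum c_k\theta(v_{(k)})$, where $f_o=\sum c_kz_o^k$ at infinity. Commutators are given in each coordinate by
\begin{equation}\label{eq:bracket}
[u\otimes f,v\otimes g]=\sum_{j\geq0}\frac1{j!}\,u_{(j)}v\otimes f^{(j)}g.
\end{equation}

\begin{definition}
The \textit{sheaf of covacua} is $\calv_\Gamma=(\calo_U\otimes M)/\g^{out}(\calo_U\otimes M)$, and its dual is the \textit{sheaf of conformal blocks}. The fiber of $\calv_\Gamma$ at $b$ is denoted by $\calv_\Gamma(b)$, and its dual, the \textit{space of conformal blocks}, by $\calv^\dagger_\Gamma(b)$.
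\end{definition}

For a tree with one edge this is the sheaf of \cite[\S\,8.2]{NT}, before the affine gauge is fixed. Where all $q_\nu$ are nonzero, rescaling each level of $M_a$ by a monomial in the $q_\nu$ identifies $\calv_\Gamma$ with the pullback of the sheaf for a single vertex.

At a node, $\omega$ is generated by $dz_\mu/(z_\mu-x_\nu)=dz_\nu/z_\nu$. So a section of $\omega^{1-\Delta}$ on $\calc_b^\circ$ is a collection of rational functions $f_\nu$, regular away from the marked points and nodes, such that at each node
\begin{equation}\label{eq:match}
f_\mu=c\,(z_\mu-x_\nu)^{\Delta-1}+O((z_\mu-x_\nu)^\Delta),\qquad
f_\nu=c\,z_\nu^{\Delta-1}+O(z_\nu^{\Delta-2})
\end{equation}
with a common constant $c$. Since $\calc^\circ$ is affine, $\calv_\Gamma(b)$ is the quotient of $M$ by the action of these sections.

\subsection{Finiteness of conformal blocks}

\begin{lemma}\label{lem:coh}
The sheaf $\calv_\Gamma$ is coherent if $\Gamma$ has at most one edge, or if $V$ is generated by $V_1$.
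\end{lemma}

\begin{proof}
Let $\Gamma$ have at most one edge, and let $v\in V_\Delta$ with $\Delta\geq1$. If $f$ is regular at a finite marked point, then $v\otimes f$ raises the level there by at most $\Delta-1$. If $f_o=O(z_o^{\Delta-2})$, it lowers the level at infinity. By $C_1$-finiteness and induction on the total level, it suffices to find, for each marked point, an element of $\g^{out}$ which acts as $v_{(-1)}$ at that point, up to terms raising the total level by less than $\Delta$.

If there is an edge, let $\nu$ be the child and $s=z_o-x_\nu$. Otherwise let $\nu=o$ and $s=z_o$. For a leg $a$ of $\nu$ we use $v\otimes(z_\nu-x_a)^{-1}(dz_\nu)^{1-\Delta}$. For any other leg we use a unit multiple of $v\otimes(z_o-x_a)^{-1}(ds/s)^{1-\Delta}$. Finally, $\theta(v_{(-1)})$ is a sum of modes $J_\Delta(v')$ with $v'$ of weight $\Delta'\leq\Delta$. At infinity we use minus the corresponding sum of the elements $v'\otimes s^\Delta(ds/s)^{1-\Delta'}$.

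If $V$ is generated by $V_1$, then the vectors $v_{(-k)}m$ with $v\in V_1$ and $k\geq1$ span a subspace of finite codimension in every module. The same induction works for any $\Gamma$ with the functions $(z_\nu-x_a)^{-k}$ and $z_o^k$.
\end{proof}

For a single vertex the sheaf of covacua has the connection $\partial/\partial x_a+T(-1)_a$ \cite[\S\,6.1]{NT}. Being coherent, it is locally free. We denote it by $\calv((M_a)_{a\in A};M_\infty)$ and its rank by $N((M_a)_{a\in A};M_\infty)$. Adding a point which carries $V$ does not change the rank \cite[Theorem 5.6.1]{NT}. A block for two points is an invariant pairing, so
\begin{equation}\label{eq:two}
N(M_1;M_\infty)=\dim\Hom_V(M_1,D(M_\infty)).
\end{equation}

\subsection{Insertion of induced modules}

Let $x$ be one of the following points of $\calc_b$: a smooth unmarked point, or the point $z_o=\infty$. In the second case we omit $M_\infty$ from $M$. Let $z$ be the coordinate of the component containing $x$. For $n\in\Z$, let $\g^n_x$ be the span of the elements $v\otimes f$ on $\calc_b$ which are regular away from $x$ and the marked points, and satisfy
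\[
f=O((z-x)^{\Delta-1+n})\quad(x\neq\infty),\qquad f=O(z^{\Delta-1-n})\quad(x=\infty).
\]
These act on $M$. The next proposition is a version of the result of \cite[\S\,7.2]{NT}; compare \cite{DGK1}. We give the proof since we need it without hypotheses on $A_0(V)$ or on generators of $V$.

\begin{proposition}\label{prop:insert}
Let $Z=M/\g^1_xM$. Then $Z^*$ is an $A_0(V)$-module. If $M(W)$ is placed at $x$, restriction to $M\otimes W$ identifies the space of conformal blocks with $\Hom_{A_0(V)}(W,Z^*)$, that is, with the space of functionals on $M\otimes W$ killed by $\g^0_x$.
\end{proposition}

\begin{proof}
Suppose first that $x\neq\infty$. By \eqref{eq:bracket} we have $[\g_x^m,\g_x^n]\subset\g_x^{m+n}$. So
\[
\Omega=\bigcup_n(M/\g_x^nM)^*
\]
is stable under composition with the elements of every $\g_x^n$. For $\varphi\in\Omega$ put $v_{(k)}\varphi=-\varphi\circ(v\otimes f)$, where $f$ agrees with $(z-x)^k$ to a sufficiently high order at $x$. Such an $f$ exists because the component of $x$ has a leg $a$. These modes satisfy the commutator formula, so they define mutually local fields on $\Omega$. We claim that $\Omega$ is a weak module.

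Fix $m\in M$, and apply the strong residue theorem to the sections supported on the component of $x$. It gives a rational function $R(v,z)$ with expansion $\langle J(v,z-x)\varphi,m\rangle$ at $x$ and expansion $\langle\varphi,J(v,z-x_a)m\rangle$ at $x_a$, where the last field acts on $M_a$. Its other poles are at marked points and nodes. The orders of its poles away from $x$ are bounded independently of $\varphi$. For $v=\vac$ it is constant, so the vacuum acts as the identity.

Let $u,v\in V$, and let $p$ be large. Choose a polynomial $P$ which clears the poles other than $x$ and $\infty$, for both $u$ and $v$. In the series
\[
(z_1-z_2)^pP(z_1)P(z_2)\langle J(u,z_1-x)J(v,z_2-x)\varphi,m\rangle
\]
the powers of $z_1-x$ are bounded above and those of $z_2-x$ are bounded below. Locality gives the opposite bounds, so the series is a Laurent polynomial. Hence the two orderings of the product are expansions of one rational function $F(z_1,z_2)$.

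Re-expanding one variable at a time at $x_a$, we see that $F$ also has the expansion $\langle\varphi,J(v,z_2-x_a)J(u,z_1-x_a)m\rangle$. By associativity in $M_a$, the coefficient of $(z_1-z_2)^{-n-1}$ in the expansion of $F$ along the diagonal is $R(u_{(n)}v,z_2)$. The residue theorem now gives the Jacobi identity on $\Omega$.

For $x=\infty$ we put $\varphi\cdot v_{(k)}=\varphi\circ(v\otimes f)$, with $f$ close to $z^k$. The same argument gives the Jacobi identity for this right action. Composing with $\theta$ makes $\Omega$ a weak module, as for contragredient modules \cite[\S\,5.2]{FHL}.

In both cases $\HW(\Omega)=Z^*$, and a conformal block with a module $N$ at $x$ is the same as a homomorphism $N\to\Omega$. The proposition follows from \eqref{eq:adj}.
\end{proof}

If $\Gamma$ has one vertex and $x=\infty$, then $Z$ is finite dimensional. Indeed, the elements used at the legs in the proof of Lemma \ref{lem:coh} belong to $\g_\infty^1$.

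\section{Regularity conditions}\label{sec:reg}

\subsection{Condition R}

\noindent
\textbf{Condition R.}

\vskip 1ex
\noindent
(a) Every surjection $W\to W_0$ of finite dimensional $A_0(V)$-modules splits.

\vskip 1ex
\noindent
(b) $M(W_0)$ is simple.

\vskip 1ex
\noindent
(c) $M(W)$ is simple whenever $W$ is simple and its weight is a negative integer.
\vskip 2ex

Part (b) says that $M(W_0)=V$ and that $V$ is simple. The condition III of \cite{NT} implies both F and R.

\begin{theorem}\label{th:main}
Let $V$ be a chiral vertex operator algebra satisfying the condition F. The following are equivalent.

\vskip 1ex
\noindent
{\rm(1)} $V$ satisfies the condition R.

\vskip 1ex
\noindent
{\rm(2)} Every $V$-module is a finite direct sum of simple modules, and the functor $\HW:\Mod(V)\to\Mod(A_0(V))$ is an equivalence with inverse $W\mapsto M(W)$.

\vskip 1ex
\noindent
{\rm(3)} For every tree with one edge and all $V$-modules, $\calv_\Gamma$ is locally free of finite rank near $b$, and $\calv_\Gamma(b)$ is isomorphic to the fiber of
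\[
\bigoplus_L\calv((M_a)_{a\in A'};D(L))\otimes\calv(L,(M_a)_{a\in A\setminus A'};M_\infty).
\]
Here $A'$ is the set of legs of the child, and $L$ runs over the isomorphism classes of simple $V$-modules.
\end{theorem}

The implication (1)$\Rightarrow$(2) is proved in Section \ref{sec:ss}. The implication (2)$\Rightarrow$(3) is a case of Theorem \ref{th:factor}, and (3)$\Rightarrow$(1) is proved in \S\,\ref{sub:converse}.

\subsection{A criterion in terms of weights}

\begin{corollary}
Let $V$ be simple and satisfy the condition F. Suppose that the Lie algebra $V_1$ has zero center, and that $V$ is the only simple module with lowest weight in $\Z_{\leq1}$. Then the statements of Theorem \ref{th:main} hold.
\end{corollary}

\begin{proof}
Part (c) of the condition R is vacuous. The kernel of $M(W_0)\to V$ is generated by $T(-1)W_0$, and its weights are at least $1$. If it were nonzero, it would have a simple quotient of lowest weight $1$. This proves (b).

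Since $T(0)$ is central in $A_0(V)$, it suffices for (a) to split a self-extension $W$ of $W_0$. By (b), $M(W)$ is a self-extension of $V$. Let $e\in W$ lift the vacuum. Then $u=T(-1)e$ lies in the weight one space of the submodule $V$, and $a_{(0)}u=T(-1)a_{(0)}e=0$ for $a\in V_1$. So $u=0$, and the extension splits.
\end{proof}

\section{Semisimplicity of the category $\Mod(V)$}\label{sec:ss}

In this section we assume the conditions F and R.

\subsection{Projectivity of the vacuum module}

\begin{lemma}\label{lem:proj}
The module $V$ is projective in $\Mod(V)$.
\end{lemma}

\begin{proof}
A finitely generated submodule of a $V$-module is a $V$-module. So it suffices to split every surjection $\pi:E\to V$, and we may assume that the weights of $E$ are integers. We use induction on the total dimension of the negative weight spaces of $E$.

If this is zero, the weight zero space of $E$ is an $A_0(V)$-module mapping onto $W_0$. By (a) and \eqref{eq:adj} we get a section $V=M(W_0)\to E$.

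Otherwise, take a simple $A_0(V)$-submodule $W$ of the lowest weight space of $E$. By (c) it generates a copy of $L=L(W)$, which lies in $\ker\pi$. By induction $E/L\to V$ splits. So $E$ has a submodule $E'$ with an exact sequence $0\to L\to E'\to V\to0$. In the dual sequence
\[
0\to D(V)\to D(E')\to D(L)\to0,
\]
the lowest weight space of $D(E')$ is $D(W)$. By (c) again $M(D(W))=D(L)$, so this sequence splits. Hence $\pi$ splits.
\end{proof}

\subsection{Projectivity of simple modules}

The following argument is that of Etingof and Penneys \cite[Theorem 1.1]{EP}. Their growth hypothesis concerns endomorphism algebras, whereas Corollary \ref{cor:growth} bounds morphisms into $V$. We therefore give the details.

\begin{proposition}\label{prop:simpleproj}
Every surjection $\pi:E\to L$ of $V$-modules with $L$ simple splits.
\end{proposition}

\begin{proof}
We suppress the associativity and unit constraints, write $L^n=L^{\boxtimes n}$, and denote the braiding by $c$. By Proposition \ref{prop:partner} and Lemma \ref{lem:proj}, there are maps $p:L\boxtimes Y\to V$ and $i:V\to L\boxtimes Y$ with $pi=1$. For $f\in\End(L^n)$ put
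\[
\tr f=(1\boxtimes p)(f\boxtimes1_Y)(1\boxtimes i)\in\End(L^{n-1}).
\]
This map is a bimodule map over $\End(L^{n-1})$, and $\tr1=1$. We claim that the scalar $t=\tr(c_{L,L}^{-1})\in\End(L)=\C$ is nonzero.

Define $p_n:L^n\boxtimes Y^n\to V$ by $p_n=p_{n-1}(1\boxtimes p\boxtimes1)$, and put $[f]=p_n(f\boxtimes1)$. If $[f]=0$, then $[fg]=0$ for all $g$, and also $[\tr f]=[f](1\boxtimes i\boxtimes1)=0$.

Let $\sigma_1,\ldots,\sigma_{n-1}$ be the braid generators acting on $L^n$. Put $\delta_k=\sigma_{n-1}\cdots\sigma_k$ for $1\leq k\leq n$, so that $\delta_n=1$. Define a family $B_n$ of $n!$ braids by $B_1=\{1\}$ and $B_n=\{\beta\delta_k\mid\beta\in B_{n-1},\ 1\leq k\leq n\}$. Assuming $t=0$, we show by induction that the $[\beta]$, $\beta\in B_n$, are linearly independent. For $n=1$ this says that $p\neq0$.

Suppose that $[\sum_jf_j\delta_j]=0$, where the $f_j$ are linear combinations of elements of $B_{n-1}$. Let $k$ be the least index for which this combination is nontrivial. For $j>k$ the braid relations give
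\[
\delta_j\delta_k^{-1}=(\sigma_k^{-1}\cdots\sigma_{n-2}^{-1})\,\sigma_{n-1}^{-1}\,(\sigma_{n-2}\cdots\sigma_{j-1}),
\]
and so $\tr(f_j\delta_j\delta_k^{-1})=0$. Multiplying the relation by $\delta_k^{-1}$ and applying $\tr$ gives $[f_k]=0$, contrary to the induction hypothesis. It follows from Corollary \ref{cor:growth} that $n!\leq(d(L)d(Y))^n$ for all $n$, which is impossible. Thus $t\neq0$.

Put $e=p\,c_{Y,L}:Y\boxtimes L\to V$. Naturality of the braiding gives
\[
(c_{L,L}^{-1}\boxtimes1_Y)(1_L\boxtimes i)=(1_L\boxtimes c_{Y,L})(i\boxtimes1_L),
\]
so that $(1_L\boxtimes e)(i\boxtimes1_L)=t$. The map $\pi\boxtimes1_Y$ is surjective, and hence $i$ lifts to $i':V\to E\boxtimes Y$. Then $t^{-1}(1_E\boxtimes e)(i'\boxtimes1_L)$ is a section of $\pi$.
\end{proof}

We can now prove (1)$\Rightarrow$(2) in Theorem \ref{th:main}. A nonzero $V$-module $M$ has a simple quotient $L$. By the proposition $M=L\oplus M'$, and $d(M')<d(M)$. So $M$ is a finite sum of simple modules. For simple $W$, the module $M(W)$ has a unique simple quotient, and therefore equals $L(W)$. An arbitrary $W$ is contained in $\HW(M(W))$, which is semisimple. Thus both categories are semisimple, and the two functors are mutually inverse on simple objects.

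\section{Factorization}\label{sec:fac}

\subsection{Statement}

Let $\lambda$ assign a simple $V$-module $M_\nu$ to every vertex $\nu\neq o$. On $X_\nu$ consider the sheaf
\[
\calv_\nu(\lambda)=\calv((M_e)_{e\in I(\nu)};D(M_\nu)),
\]
where $D(M_o)$ is to be read as $M_\infty$. On $\prod_\nu X_\nu$ put $\calp=\bigoplus_\lambda\bigotimes_\nu\calv_\nu(\lambda)$.

\begin{theorem}\label{th:factor}
Let $V$ satisfy the conditions F and R, and let $\Gamma$ be any tree.

\vskip 1ex
\noindent
{\rm(1)} The sheaf $\calp$ is locally free of finite rank $r$. Sewing defines a homomorphism $\Phi:\calv_\Gamma\to\calp[[q_\nu:\nu\neq o]]$ which induces an isomorphism $\calv_\Gamma(b)\cong\calp(b)$.

\vskip 1ex
\noindent
{\rm(2)} Near $b$ we have $\calv_\Gamma\cong\calo_U^{\oplus r}\oplus\calt$, where $\calt$ is supported on $\prod q_\nu=0$ and has zero fiber at $b$. In particular the sheaf of conformal blocks is free of rank $r$ near $b$, with fiber $\calv_\Gamma^\dagger(b)$. The map $\Phi$ identifies the completion of $\calv_\Gamma/\calt$ along $q=0$ with $\calp[[q]]$ near $b$.

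\vskip 1ex
\noindent
{\rm(3)} If $\Gamma$ has one edge, or if $V$ is generated by $V_1$, then $\calt=0$ near $b$.
\end{theorem}

The next three subsections contain the proof. They use the condition F and Theorem \ref{th:main}\,(2).

\subsection{The fiber over a singular curve}\label{sub:fiber}

Let $\nu\neq o$ be a vertex without children, and let $\Gamma'$ be the tree obtained by replacing $\nu$ by a leg. Write $M=M''\otimes M'$, where $M''$ is the product of the modules on $\nu$. The sections supported on the component $\nu$ form the space $\g^1_\infty$ of that component. Let $Z=M''/\g^1_\infty M''$.

The $A_0(V)$-module $Z^*$ is finite dimensional, and hence semisimple. This is why the infinite dimensional representations of $A_0(V)$ play no role. By Proposition \ref{prop:insert},
\begin{equation}\label{eq:Z}
Z^*\cong\bigoplus_{W\text{ simple}}H_W\otimes D(W),
\end{equation}
where $H_W$ is the space of conformal blocks on the component $\nu$ with $M(D(W))=D(L(W))$ at infinity. Only finitely many $H_W$ are nonzero. Applying this to one vertex after another, and recalling that the ranks are constant on $X_\nu$, we see that $\calp$ has finite rank.

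For each $W$ choose a basis $\{\phi_\alpha\}$ of $H_W$, and dual bases $\{w_i\}$ and $\{w^i\}$ of $W$ and $D(W)$. By \eqref{eq:Z}, a functional on $M$ killed by the sections supported on $\nu$ has a unique expression
\[
m''\otimes m'\longmapsto\sum_{W,\alpha,i}\phi_\alpha(m''\otimes w^i)\,\psi_\alpha(w_i\otimes m'),\qquad\psi_\alpha\in(W\otimes M')^*.
\]
Let $f$ be any section on $\calc_b^\circ$, with constant $c$ in \eqref{eq:match} at the node of $\nu$. Since $\phi_\alpha$ is a conformal block,
\begin{align*}
\sum_i\phi_\alpha((v\otimes f_\nu)m''\otimes w^i)\,w_i
&=c\sum_i\phi_\alpha(m''\otimes\theta(J_0(v))w^i)\,w_i\\
&=c\sum_i\phi_\alpha(m''\otimes w^i)\,J_0(v)w_i.
\end{align*}
The restrictions of the elements $v\otimes f$ to the remaining components span the space $\g^0_{x_\nu}$. So the functional is a conformal block if and only if every $\psi_\alpha$ is killed by $\g^0_{x_\nu}$. By Proposition \ref{prop:insert}, such functionals $\psi_\alpha$ are the conformal blocks for $\Gamma'$ with $M(W)=L(W)$ at $x_\nu$.

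By induction on the number of vertices we obtain an isomorphism $\calv_\Gamma(b)\cong\calp(b)$. It is induced by inserting $\sum_iw_i\otimes w^i$ at every node.

\subsection{The sewing map}

For a simple module $L$, let $\{u_{n,i}\}$ and $\{u_n^i\}$ be dual bases of the subspaces of $L$ and $D(L)$ lying $n$ above the lowest weight. Put $S_L(q)=\sum_{n,i}q^nu_{n,i}\otimes u_n^i$. The definition of $D(L)$ gives
\begin{equation}\label{eq:sew}
(J_n(v)\otimes1)S_L(q)=q^n(1\otimes\theta(J_n(v)))S_L(q).
\end{equation}
We define $\Phi(m)$ to be the class of $\sum_\lambda m\otimes\bigotimes_{\nu\neq o}S_{M_\nu}(q_\nu)$, and extend $\calo_U$-linearly.

To see that $\Phi$ kills $\g^{out}M$, let $v\otimes f\in\g^{out}$. Each $f_\nu$ expands as a power series in the parameters $q$, whose coefficients are rational in $z_\nu$ with poles only at the $x_e$ and at infinity. These coefficients give relations in $\calv_\nu(\lambda)$. We add the relations over all $\nu$. The terms at the marked points give $\Phi((v\otimes f)m)$, so it remains to cancel the two terms at each node.

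At the node of $\nu$ put $s=z_\mu-x_\nu$ and $t=z_\nu^{-1}$, so that $st=q_\nu$. There we can write
\[
f=\sum_{i,j\geq0}c_{ij}s^it^j(ds/s)^{1-\Delta},
\]
with $c_{ij}$ depending on the parameters other than $q_\nu$. The two terms at the node add up to
\[
\sum_{i,j}c_{ij}\big(q_\nu^jJ_{i-j}(v)\otimes1-q_\nu^i\,1\otimes\theta(J_{i-j}(v))\big)S_{M_\nu}(q_\nu).
\]
Each power of $q_\nu$ receives finitely many contributions, and the sum vanishes by \eqref{eq:sew}. At $q=0$ the map $\Phi$ is the isomorphism of \S\,\ref{sub:fiber}. This proves Theorem \ref{th:factor}\,(1).

\subsection{Local freeness}

Let $R$ be the local ring of $U$ at $b$, and $\widehat R$ its completion. Choose $e_1,\ldots,e_r\in M$ which give a basis of $\calv_\Gamma(b)$. After completion at $b$, the $\Phi(e_i)$ form a basis of a free $\widehat R$-module. So the $e_i$ are linearly independent over $R$. If $\calv_\Gamma$ is coherent, they generate it near $b$ by Nakayama's lemma. With Lemma \ref{lem:coh} this proves the theorem in the cases listed in (3).

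In particular, for a tree with one edge we get
\begin{equation}\label{eq:rank}
N((M_a)_{a\in A};M_\infty)=\sum_LN((M_a)_{a\in A'};D(L))\,N(L,(M_a)_{a\in A\setminus A'};M_\infty).
\end{equation}
Now let $\Gamma$ be arbitrary. Iterating \eqref{eq:rank} shows that $\calv_\Gamma$ has rank $r$ on the open set $U^\times$ where all $q_\nu$ are nonzero. Hence every $m\in M$ equals $\sum g_ie_i$ modulo torsion, for unique rational functions $g_i$ on $U$. Since $\Phi$ kills torsion, we have $\Phi(m)=\sum g_i\Phi(e_i)$. Therefore $g_i\in\widehat R\cap\operatorname{Frac}R=R$.

The sheaf $\calv_\Gamma$ is coherent on $U^\times$. So the poles in $U^\times$ of all the functions $g_i$, as $m$ varies, lie on finitely many divisors, and the closures of these miss $b$. We remove them from $U$. The divisors $q_\nu=0$ pass through $b$, so they are not poles either. All the $g_i$ are now regular on $U$. Thus $\calv_\Gamma=\bigoplus_i\calo_Ue_i\oplus\calt$, where $\calt$ is the torsion subsheaf. It vanishes on $U^\times$, and its fiber at $b$ is zero because $\dim\calv_\Gamma(b)=r$. This completes the proof of Theorem \ref{th:factor}.

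\subsection{Necessity of the condition R}\label{sub:converse}

Assume the condition F and Theorem \ref{th:main}\,(3), so that \eqref{eq:rank} holds. Put $M$ and $V$ on the child, and put $V$ and $M_\infty$ on the root. By \eqref{eq:two}, with $Q=D(M_\infty)$,
\begin{equation}\label{eq:hom}
\dim\Hom_V(M,Q)=\sum_L\dim\Hom_V(M,L)\,\dim\Hom_V(L,Q).
\end{equation}

Suppose that $W$ is simple and $M=M(W)$ is not. Let $M_\infty$ be a finitely generated submodule of $D(M)$ properly containing $D(L(W))$. Then $Q$ is a non-simple quotient of $M$, so the left side of \eqref{eq:hom} is positive. On the right only $L=L(W)$ can contribute. But $\Hom_V(L(W),Q)=0$, since $Q$ is generated by its lowest weight space $W$. This contradiction proves (b) and (c).

Next suppose that $W$ is a nonsplit extension of two simple $A_0(V)$-modules. By the previous paragraph, $M(W)$ is a nonsplit extension of two simple $V$-modules. Take $M=Q=M(W)$. The two sides of \eqref{eq:hom} are $1$ and $0$ if the factors are not isomorphic, and $2$ and $1$ if they are. So no such $W$ exists, and (a) follows. This completes the proof of Theorem \ref{th:main}.

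\subsection{Remark}\label{sub:remark}

We have not shown that the condition F follows from rationality. It would follow from the conjecture that rational algebras are $C_2$-finite, which remains open without finite strong generation \cite{DGRZ}. For curves with several nodes we do not know whether the summand $\calt$ can be nonzero; it has no effect on conformal blocks. Nothing is claimed in positive genus.

\appendix
\section{Appendix}

\subsection{Examples}

Let $\g$ be a finite dimensional simple Lie algebra with dual Coxeter number $h^\vee$, and let $\{x_i\}$, $\{x^i\}$ be dual bases for its normalized invariant form. Let $V^k(\g)$ be the universal affine algebra of level $k\neq0,-h^\vee$, with the Sugawara vector, and let $L_k(\g)$ be its simple quotient.

\begin{theorem}
Suppose that $k+h^\vee\notin\Q_{\leq0}$. Let $V$ be a simple chiral vertex operator algebra containing a quotient $V'$ of $V^k(\g)$ with the same Virasoro vector, and finitely generated as a $V'$-module. Then $V$ satisfies the conditions F and R.

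In particular, the category $\Mod(L_k(\g))$ is semisimple, and the sheaves of covacua of $L_k(\g)$ are locally free and factorize at every stable curve of genus zero.
\end{theorem}

\begin{proof}
The algebra $V'$ is generated in weight one, so it satisfies the condition F. Let $W$ be a simple $A_0(V)$-module, and let $N$ be the $V'$-submodule of $M(W)$ generated by $W$. The action of $V$ is a surjective intertwining operator $V\times N\to M(W)$ for $V'$. By Lemma \ref{lem:nahm}, $M(W)$ is $C_1$-finite over $V'$, and hence over $V$.

A finite dimensional $A_0(V)$-module is a completely reducible $\g$-module. On a summand of highest weight $\lambda$, the operator $T(0)$ acts by
\[
\frac{(\lambda,\lambda+2\rho)}{2(k+h^\vee)}.
\]
This is never a negative integer, so (c) is vacuous.

Given a surjection $W\to W_0$, choose a $\g$-invariant vector $w$ lifting the vacuum. In $M(W)$ it is killed by $x_{(n)}$ for all $x\in\g$ and $n\geq0$. The Sugawara formula gives $T(-1)w=0$. So there is a homomorphism $V\to M(W)$ sending $\vac$ to $w$, which proves (a). For $W=W_0$ this homomorphism is surjective, which proves (b). The last assertion follows from Theorems \ref{th:main} and \ref{th:factor}.
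\end{proof}

If $k$ is not a positive integer, $L_k(\g)$ is not $C_2$-finite \cite{DM}. Its zero-mode algebra is then infinite dimensional \cite{DGRZ}, so it is not rational either. Non-admissible levels covered by the theorem include $L_{-1}(\mathfrak{sl}_n)$ for $n\geq3$, and $L_{-2}(D_4)$, $L_{-3}(E_6)$, $L_{-4}(E_7)$ and $L_{-6}(E_8)$.

\subsection{Independence of the conditions}

The three algebras below are generated in weight one, so they satisfy the condition F. Each fails exactly one part of the condition R, and therefore fails statements (2) and (3) of Theorem \ref{th:main}. We use the fact that $A_0(V^k(\g))=U(\g)$, and that its induced modules are the Weyl modules \cite{FZ}.

\begin{example}
For the rank one Heisenberg algebra, $A_0(V)$ is a polynomial ring in one variable, and the modules induced from its characters are the simple Fock modules. Only (a) fails.
\end{example}

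\begin{example}
Let $k$ be a positive integer. Then $V^k(\g)$ is not simple, and no $W$ has negative weight. Only (b) fails.
\end{example}

\begin{example}
Let $k=-2h^\vee$ and $V=V^k(\g)$. Every simple $W$ has weight at most $0$. So $V=M(W_0)$ has no singular vector of positive weight, and is simple. The adjoint representation $W=\g$ has weight $-1$. The nonzero vector $s=\sum_ix^i_{(-1)}x_i\in M(W)$ satisfies $y_{(1)}s=(k+2h^\vee)y=0$ for all $y\in\g$, so $M(W)$ is not simple. Only (c) fails. Thus, in contrast with the $C_2$-finite case, the simplicity of $V$ and the semisimplicity of $\Mod(A_0(V))$ do not suffice.
\end{example}

\end{document}
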